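\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lel}{\Lambda_{\rm el}}
\newcommand{\Lem}{\Lambda_{\rm em}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\title{\boldmath The exact S-duality group of CHL models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the S-duality group of all 42 CHL models obtained as cyclic orbifolds of type IIA string theory on K3$\times T^2$. It is always a genus zero group, and it is the largest group compatible with charge quantisation. For the ten models whose K3 symmetry violates level matching, it is strictly larger than the group generated by $\Gamma_0(N\lambda)$ and the Fricke involution, where $N$ and $\lambda$ are the orders of the symmetry and of its anomaly. In four of them it is conjugate to the whole of $PSL(2,\ZZ)$. The main tool is a closed formula for the lattice of electric-magnetic charges, which we derive from five dimensions without assuming S-duality. In five of the anomalous models the formula fixes a parameter that had been left undetermined, and in the other five it replaces the lattice proposed in the literature. We prove that the lattice is Fricke invariant in all ten cases. Finally, we identify the strong coupling limits that Atkin-Lehner dualities do not reach, and find that the geometric $\ZZ_4$ and $\ZZ_8$ models are dual to non-cyclic CHL models.
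\end{abstract}

\section{Introduction and Summary}

CHL models \cite{CHL,CL} are string vacua with sixteen supercharges and a gauge group of reduced rank. The cyclic models in four dimensions are built from a supersymmetry preserving symmetry $g$ of a K3 sigma model, accompanied by a shift along a circle of $T^2$. Persson and Volpato \cite{PV} showed that they are labelled by the 42 possible Frame shapes of $g$, and that 25 of them are self-dual under a Fricke involution of the heterotic axio-dilaton $S$. They tested this duality on the lattices of electric and magnetic charges.

Two questions were left open. The first is whether there are further dualities. A large U-duality group was constructed in \cite{PV2} for level-matched $g$, and its completeness was posed there as an open problem. The second concerns the ten models in which $g$ is anomalous, i.e.\ violates level matching. Their charge lattice was obtained in \cite{PV} by \emph{assuming} the expected dualities, and only up to an unknown parameter. In this paper we derive the charge lattice of all 42 models and use it to find the exact group of dualities acting on $S$. We now describe the results.

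\subsection{The S-duality group}

Let $N$ be the order of $g$ and $\lambda$ the order of its anomaly, and put
\be n=N/\lambda\ ,\qquad \hat N=N\lambda\ . \ee
By the \emph{S-duality group} $\Gamma_g$ we mean the image in $PSL(2,\RR)$ of the group of all self-dualities of the model. The other moduli are allowed to transform. Given a group $H$ of exact divisors of $n$, let $\Gamma_0(N|\lambda)+H$ be the Conway-Norton group \cite{CN} of matrices
\be\label{CN} \frac{1}{\sqrt e}\begin{pmatrix} ae & b/\lambda\\ cN & de\end{pmatrix},\qquad a,b,c,d\in\ZZ,\quad e\in H,\quad ade^2-bcn=e\ . \ee
It acts on $\lambda S$ as $\Gamma_0(n)$ extended by the Atkin-Lehner involutions $W_e$, $e\in H$. We omit $H$ when it contains all exact divisors. Our main result is that
\be\label{main}
\Gamma_g=\begin{cases}
\Gamma_0(N|\lambda)+ & \text{for the 25 balanced Frame shapes,}\\
\Gamma_0(6)+\{1,3\} & \text{for } 1^{-2}2^43^{-2}6^4,\\
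\Gamma_0(6)+\{1,2\} & \text{for } 1^{-1}2^{-1}3^36^3,\\
\Gamma_0(N) & \text{for the other 15 Frame shapes.}
\end{cases}
\ee
We prove that the right hand side is exactly the image in $PSL(2,\RR)$ of the group of automorphisms of the charge lattice, and then show that string dualities realise each of its elements. Thus no further S-duality can exist. All the groups in \eqref{main} have genus zero.

For $\lambda>1$ the group contains the fractional shift $S\to S+1/\lambda$. For the Frame shapes $2^{12}$, $3^8$, $4^6$ and $6^4$ it is conjugate to $PSL(2,\ZZ)$. The group generated by $\Gamma_0(\hat N)$ and the Fricke involution, found in \cite{PV}, has index $3$, $6$, $12$ and $36$ in it, respectively.

\subsection{Charges of the anomalous models}

The charge lattice is given in \eqref{lattice} and, in components, in \eqref{cong1}--\eqref{cong3}. It is generated by the fundamental strings of the heterotic and type IIA frames, together with their images under gauge transformations. Since S-duality plays no role in the derivation, the Fricke invariance of the result is a real test of the duality. The anomalous models fall into two classes.
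\begin{itemize}
\item[\bf \emph{Even:}] For $3^8$, $2^44^4$, $4^28^2$, $2^44^{-4}8^4$ and $2^14^16^112^1$ we recover the form of the lattice proposed in \cite{PV} and fix its parameter $y\in\ZZ/\lambda\ZZ$. It was suggested there that $y$ vanishes. We find $y=2$ for $4^28^2$ and $y=0$ otherwise.
\item[\bf \emph{Odd:}] For $2^{12}$, $4^6$, $6^4$, $2^36^3$ and $2^210^2$ the action of $g$ on heterotic states has doubled order, and the lattice of \cite{PV} has to be modified. Fricke S-duality survives, because it exchanges this effect with a shift in the charges of wrapped magnetic strings.
\end{itemize}

\subsection{Connection with earlier work}

For $\lambda=1$ the charge lattice, and the existence of the dualities in \eqref{main}, are due to \cite{PV,PV2}; the case of prime $N$ was developed further in \cite{BCP}. Our contribution for $\lambda=1$ is the upper bound and the additional strong coupling limits of section \ref{s:cusps}. Groups of the type \eqref{CN} were found in \cite{PPV} as perturbative T-duality groups of two dimensional heterotic models, where there are no monopoles to act on. The anomalous lattice of \cite{PV} was used for dyon counting in \cite{PVZ}. The recent extension of Fricke duality to string islands \cite{PT} is restricted to $\lambda=1$, and assumes the form of the magnetic charges.

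Order doubling is well known \cite{Bor,EMS}, and its importance for string orbifolds was stressed in \cite{HM}. For $2^{12}$, $2^36^3$ and $2^210^2$ its effect on perturbative charges is visible in the results of \cite{Hohn,Lam} on orbifold vertex algebras. The idea of generating a charge lattice by large gauge transformations is borrowed from Calabi-Yau compactifications.

\subsection{Outline}

In section \ref{s:models} we state our assumptions and compute the charges of fundamental strings in both frames. The full lattice is derived in section \ref{s:lattice}. In section \ref{s:Sdual} we prove its Fricke invariance and establish \eqref{main}. Section \ref{s:cusps} describes the strong coupling limits, and we conclude in section \ref{s:concl}. The lattice data are collected in appendix \ref{a:data}.

\section{CHL models and their fundamental strings}\label{s:models}

In this section we fix the notation and determine the charges that can be seen in heterotic or type IIA perturbation theory.

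\subsection{Generalities}\label{s:general}

Let $\C$ be a K3 sigma model and $g$ a symmetry of order $N$ preserving all spacetime supersymmetries \cite{GHV}. It acts on $\Gamma^{4,20}$ with Frame shape $\prod_{\ell|N}\ell^{m(\ell)}$ and fixed lattice $K$. The positive directions belong to the supersymmetric side of the heterotic string. The integer $\lambda$ is the denominator of $\frac{N}{24}\sum_\ell m(\ell)/\ell$, and the shape is \emph{balanced} if $m(\hat N/\ell)=m(\ell)$. The CHL model is the orbifold of type IIA on $\C\times S^1\times\tilde S^1$ by $g$ combined with a shift of order $\hat N$ along $S^1$. It is the reduction on $\tilde S^1$ of a five dimensional theory.

We write $L(s)$ for a lattice $L$ with its quadratic form multiplied by $s$, and call $L$ $s$-modular if $L^*(s)\cong L$. We need the following facts, which can be read from the tables of \cite{PV} and from appendix \ref{a:data}.
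\begin{itemize}
\item If $\lambda=1$, then $K^*(N)$ is even, and $K$ is $N$-modular when the shape is balanced. We put $K_0=K$.
\item If $\lambda>1$, then $\lambda\in\{2,3,4,6\}$, the shape is balanced, all cycle lengths are multiples of $\lambda$, and $m(\lambda)\ne0$. Moreover $K=K_0(\lambda)$ with $K_0$ integral and $n$-modular. If $K_0$ is odd, then $\lambda$ is even, while $n$ and $\det K_0$ are odd.
\end{itemize}
If $K_0$ is odd, choose a characteristic vector $\chi\in K_0$, i.e.\ one with $\chi\cdot z\equiv z^2 \bmod 2$ for all $z\in K_0$. It is unique modulo $2K_0$, so $t=\chi^2\bmod 8$ does not depend on the choice. If $K_0$ is even, put $\chi=0$ and $t=0$. Since $nK_0^*\subseteq K_0$, in both cases
\be\label{char} \chi\cdot z^*\equiv n\,(z^*)^2 \mod 2\qquad\text{for all } z^*\in K_0^*\ .\ee
Table \ref{t:anom} shows that $t$ is even, that $\lambda t/8$ is an integer, and that
\be\label{magic} n+\frac{\lambda t}{8}+2\equiv 0\mod\lambda\ . \ee

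Charges are pairs $(Q,P)$ of vectors in a space $V$ of signature $(6,\rk K-2)$. Their Dirac pairing is $P\cdot Q'-P'\cdot Q$. Our physical assumptions are the standard ones.
\begin{enumerate}
\item[(i)] String-string duality holds for the orbifold \cite{VW}.
\item[(ii)] The charges with $P=0$ are those spanned by perturbative heterotic strings, and the Dirac pairing is integral.
\item[(iii)] Gauge transformations are exact symmetries. This includes every shift of the holonomies around $\tilde S^1$ that is invisible to all five dimensional particles.
\item[(iv)] Worldsheet equivalences in either frame are exact dualities.
\end{enumerate}
Only (i)--(iii) enter the derivation of the charge lattice.

\subsection{Heterotic strings}

A heterotic string in five dimensions has charge $q=(x,w,k)$ with $q^2=x^2+2wk$. Here $x\in K\otimes\RR$, while $w$ and $k$ are winding and momentum in units adapted to the \emph{quotient} circle $S^1/\ZZ_{\hat N}$. States of winding $w$ lie in the $g^w$-twisted sector.

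We use the standard lift of $g$ to the heterotic states. Other lifts differ from it by conjugation and by a Wilson line on $S^1$. Consider a state with lattice vector $\beta\in\Gamma^{4,20}$. Its charge $x$ is the projection of $\beta$ to $K\otimes\RR$, and these projections fill $K^*$. The $N$-th power of the lift acts on the state by $(-1)^{\beta\cdot g^{N/2}\beta}$ if $N$ is even, and trivially if $N$ is odd \cite{Bor,EMS}. In the sum
\be Nx^2=\sum_{i=0}^{N-1}\beta\cdot g^i\beta \ee
the terms $i$ and $N-i$ agree and the term $i=0$ is even. Hence the sign equals $(-1)^{Nx^2}$ in both cases. It is non-trivial for some $x$ exactly when $K_0$ is odd. The oscillators can change the eigenvalue of $g$ by any $N$-th root of unity, so the untwisted momenta are $k\in x^2/2+\frac1N\ZZ$. Note that $x\mapsto x^2/2 \bmod \frac1N\ZZ$ is a homomorphism on $K^*$ of order at most two.

The $g$-twisted states again have $x\in K^*$, and their ground state has weight
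\be \rho_g=1-\frac1{24}\sum_\ell\frac{m(\ell)}{\ell}\equiv-\frac1{\hat N}\mod\frac1N\ZZ\ . \ee
The congruence is trivial for $\lambda=1$. For $\lambda>1$ it follows from $\sum_\ell m(\ell)/\ell=24/\hat N$, which holds for any balanced shape. Level matching at $w=1$ requires $k+x^2/2\equiv\rho_g\bmod\frac1N\ZZ$. The remaining sectors arise in operator products, so the heterotic charges span
\be\label{L5} \Lambda_5=\Bigl\{(x,w,k)\ :\ x\in K^*,\ w\in\ZZ,\ k+\frac{w}{\hat N}-\frac{x^2}{2}\in\frac1N\ZZ\Bigr\}\ . \ee
The term $x^2/2$ is absent from the formula of \cite{PV}.

Let $u$ and $u^*$ be null vectors with $u\cdot u^*=1$, representing one unit of winding and of momentum on $\tilde S^1$. The purely electric lattice in four dimensions is
\be \Lel=\Lambda_5\oplus\ZZ u\oplus\ZZ u^*\ . \ee

\subsection{Type IIA strings}

We also need the level mismatch of $g$ in the sigma model $\C$. For $\lambda=1$ it vanishes \cite{PV}. For $\lambda>1$ it can be found from Witten indices, along the lines of \cite{PV,CHVZ}. Let $\lambda'$ be the order of the anomaly in $\C$, so that $g^i$ is level matched exactly when $\lambda'|i$. The Witten index of the $g^\lambda$-twisted sector is $\Tr_{\bf 24}g^\lambda=\lambda m(\lambda)\neq0$. This sector therefore contains states of spin zero, and $\lambda'|\lambda$.

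Next, the orbifold by a level-matched symmetry of order $N'$ and shape $\prod\ell^{m'(\ell)}$ has Witten index $N'\sum_\ell m'(\ell)/\ell$ \cite{PV}. For $g^{\lambda'}$ we have $N'=N/\lambda'$ and $m'(\ell)=\lambda'm(\lambda'\ell)$, which gives $24\lambda'/\lambda$. The index of an $\mathcal N=(4,4)$ theory of this kind is $0$ or $24$ \cite{NW}, so $\lambda'=\lambda$. The only units modulo $\lambda$ are $\pm1$, and thus the mismatch is $\pm1/\hat N$ modulo $\frac1N\ZZ$.

A type IIA string winding the quotient circle once is a heterotic NS5-brane, with $P=\pm u^*$. It has no Ramond-Ramond charge and no heterotic winding, and level matching fixes its momentum modulo $\frac1N\ZZ$. The relative sign of $P$ and $k$ depends on the orientation of $\tilde S^1$. We choose the orientation so that the lattice contains
\be\label{v} Z_*=(v,u^*)\ ,\qquad v=(0,0,1/\hat N)\ . \ee
For $\lambda>1$ the vector $v$ is not in $\Lambda_5$. This is what prevents the charge lattice from splitting into an electric and a magnetic part.

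\section{Lattice of electric-magnetic charges}\label{s:lattice}

In this section we act on $\Lel$ and $Z_*$ with gauge transformations, and show that the charges obtained in this way leave no room for any others.

\subsection{The dual lattice}

Let $L=\Lambda_5^*$. We write its elements as $\alpha=(p,W,M)$, with $\alpha\cdot q=p\cdot x+Wk+Mw$, and rescale
\be x=\xi/\sqrt\lambda\ ,\qquad p=\sqrt\lambda\,\zeta\ ,\qquad W=Nj\ ,\qquad M=\mu/\lambda\ . \ee
The lattice $\Lambda_5$ is generated by $(0,0,\frac1N)$, $(0,1,-\frac1{\hat N})$ and the vectors $(x,0,x^2/2)$ with $\xi\in K_0^*$. Pairing with these and using \eqref{char}, we find that $\alpha\in L$ if and only if
\be\label{L} j\in\ZZ\ ,\qquad\mu\in j+\lambda\ZZ\ ,\qquad\zeta\in\tfrac j2\chi+K_0\ . \ee
We then have
\be \frac{\alpha^2}{2}=\frac{\lambda\zeta^2}{2}+nj\mu\ ,\qquad h(\alpha):=\alpha\cdot v=\frac j\lambda\ . \ee
We claim that, for every $\alpha\in L$,
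\be\label{wall} \frac{\alpha^2}{2}\in\ZZ\ ,\qquad\qquad h(\alpha)\Bigl(\frac{\alpha^2}{2}+2\Bigr)\in\ZZ\ . \ee
Suppose first that $K_0$ is even or that $j$ is even. Then $\zeta\in K_0$, the number $\lambda\zeta^2/2$ is an integer, and both $j\lambda\zeta^2/2$ and $j^3\lambda t/8$ vanish modulo $\lambda$. Otherwise $2\zeta$ is a characteristic vector, so $\lambda\zeta^2/2$ is an integer congruent to $\lambda t/8$ modulo $\lambda$, and $j^3\equiv j\bmod 8$. In either case $\alpha^2/2\in\ZZ$ and $j\lambda\zeta^2/2\equiv j^3\lambda t/8 \bmod\lambda$. Using \eqref{magic},
\be j\Bigl(\frac{\alpha^2}{2}+2\Bigr)\equiv j^3\Bigl(n+\frac{\lambda t}{8}\Bigr)+2j\equiv-2(j^3-j)\mod\lambda\ . \ee
The right hand side is divisible by $12$ and hence by $\lambda$, which proves \eqref{wall}. In particular $L$ is even, so $L\subseteq\Lambda_5$. The second condition in \eqref{wall} is the analogue of Wall's congruence \cite{Wall} between the intersection form and the second Chern class of a Calabi-Yau threefold.

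\subsection{Generating the lattice}

A five dimensional particle with momentum $\tilde k$ on $\tilde S^1$ has $(Q,P)=(q+\tilde ku^*,\tilde Mu^*)$. By assumption (ii) and \eqref{v}, $\tilde M$ is an integer and $q\in\tilde Mv+\Lambda_5$. Shifting the holonomies around $\tilde S^1$ by $(\alpha,h)$ changes $\tilde k$ by $h\tilde M-\alpha\cdot q$. This is an integer for all particles if and only if $\alpha\in L$ and $h\in h(\alpha)+\ZZ$.

The holonomy $h$ is the axion, and $\alpha$ is a heterotic Wilson line. A Wilson line shift acts on $V$ by the usual isometry
\be E_\alpha u=u+\alpha-\frac{\alpha^2}{2}u^*\ ,\qquad E_\alpha q=q-(\alpha\cdot q)u^*\ ,\qquad E_\alpha u^*=u^*\ . \ee
The large gauge transformations are therefore generated by $S\to S+1$ and by
\be\label{U} U_\alpha:\ (Q,P)\mapsto\bigl(E_\alpha(Q+h(\alpha)P),\,E_\alpha P\bigr)\ ,\qquad S\to S+h(\alpha)\ . \ee
They obey $U_\alpha U_{\alpha'}=U_{\alpha+\alpha'}$, preserve the Dirac pairing and $\Lel$, and fix $Z_*$.

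At the self-dual radius of $\tilde S^1$ the heterotic string has an $SU(2)$ gauge symmetry. Its Weyl reflection exchanges $u$ and $u^*$ at fixed $S$, and so exchanges NS5-branes with Kaluza-Klein monopoles \cite{Sen}. Applied to $Z_*$, it shows that
\be Z_0=(v,u) \ee
is an allowed charge. Let $\Lambda$ be the group generated by $\Lel$, $Z_*$ and all the $U_\alpha Z_0$. Writing $h=h(\alpha)$, we have
\be\label{orbit} U_\alpha Z_0=\Bigl(v+h(u+\alpha)-h\bigl(1+\tfrac{\alpha^2}{2}\bigr)u^*,\ u+\alpha-\tfrac{\alpha^2}{2}u^*\Bigr)\ . \ee

The Dirac pairing is integral on $\Lambda$. Indeed, the magnetic components of all generators lie in $\Lel^*=L\oplus\ZZ u\oplus\ZZ u^*$, so the pairings with $\Lel$ are integers. By $U_\alpha$-invariance it remains to pair $Z_0$ with $Z_*$, which gives zero, and with $U_\alpha Z_0$, which gives $\pm h(\alpha^2/2+2)$. This is an integer by \eqref{wall}. The inputs from the two frames were independent, so this is already a non-trivial consistency check.

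Now take $P=\alpha+\tilde Wu+\tilde Mu^*\in\Lel^*$. The combination
\be U_\alpha Z_0+(\tilde W-1)Z_0+\bigl(\tilde M+\tfrac{\alpha^2}{2}\bigr)Z_* \ee
has magnetic component $P$. By \eqref{orbit} and \eqref{wall}, its electric component is congruent modulo $\Lel$ to
\be\label{phi} \varphi(P)=\Bigl(\tilde W+\tilde M+\frac{\alpha^2}{2}\Bigr)v+h(\alpha)\,(\alpha+u+u^*)\ . \ee
Let $(Q,P)$ be any vector that pairs integrally with $\Lambda$. Pairing with $\Lel$ gives $P\in\Lel^*$. The difference $(Q-\varphi(P),0)$ then pairs integrally with $\Lambda$, whose magnetic components fill $\Lel^*$. Hence $Q-\varphi(P)\in\Lel$, and $(Q,P)\in\Lambda$. It follows that $\Lambda$ is unimodular, and that Dirac quantisation forbids any further charge. We conclude that
\be\label{lattice} \Lem=\Lambda=\bigl\{(Q,P)\ :\ P\in\Lel^*,\ Q\in\varphi(P)+\Lel\bigr\}\ . \ee
It is invariant under all $U_\alpha$ by construction, and under $u\leftrightarrow u^*$ by \eqref{phi}.

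\subsection{The lattice in components}

Write $Q=(x,w,k)+\tilde wu+\tilde ku^*$, and define
\be \kappa=\hat Nk\ ,\qquad\omega=\lambda\tilde w\ ,\qquad\nu=\lambda\tilde k\ . \ee
The components $(\xi,w,\kappa,\omega,\nu)$ of $\varphi(P)$ are
\be \bigl(j\zeta,\ nj^2,\ \tilde W+\tilde M+\tfrac\lambda2\zeta^2+2nj\mu,\ j,\ j\bigr)\ . \ee
We insert $Q-\varphi(P)$ in \eqref{L5} and use \eqref{L}. The result is that $(Q,P)\in\Lem$ if and only if the eight numbers $j,\mu,\omega,\nu,\kappa,w,\tilde W,\tilde M$ are integers and
\begin{align}
&j\equiv\mu\equiv\omega\equiv\nu\mod\lambda\ ,\label{cong1}\\
&\zeta\in\tfrac j2\chi+K_0\ ,\qquad\xi\in j\zeta+K_0^*\ ,\label{cong2}\\
&\kappa+w-\tilde W-\tilde M\equiv3nj^2+\frac\lambda2\bigl(\zeta^2+n(\xi-j\zeta)^2\bigr)\mod\lambda\ .\label{cong3}
\end{align}
For $\lambda=1$ this is $\Lel\oplus\Lel^*$, in agreement with \cite{PV}.

If $\lambda>1$ and $K_0$ is even, the last term of \eqref{cong3} drops out. The lattice is then the sum of $K^*\oplus K$ and a lattice of rank eight. The latter is the one in appendix A.4 of \cite{PV}, with $\E_g=1$ and $\E'_g=-1$. Their parameter $y$ is the value of $\kappa$ on the generator with $j=\mu=\omega=\nu=1$, so
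\be y\equiv3n\mod\lambda\ . \ee
This is non-zero only for $4^28^2$.

If $K_0$ is odd, the lattice does not decompose in this way. The minimal Kaluza-Klein monopole of $S^1$, which has $j=1$, carries half-integral $\xi$ and $\zeta$. Furthermore, a magnetic charge $\zeta\in K_0$ of odd norm cannot occur on its own. The responsible term $\alpha^2/2$ in \eqref{phi} plays the role of the Freed-Witten shift \cite{FW} for a wrapped magnetic string.

\section{S-duality}\label{s:Sdual}

A duality must preserve the low energy equations of motion. Leaving aside spacetime parity, it therefore acts as an element $(\gamma,\varrho)\in SL(2,\RR)\times O(V)$,
\be\label{act} (Q,P)\mapsto\bigl(\varrho(AQ+BP),\,\varrho(CQ+DP)\bigr)\ ,\qquad S\to\frac{AS+B}{CS+D}\ ,\qquad\gamma=\begin{pmatrix}A&B\\C&D\end{pmatrix}. \ee
It must also preserve $\Lem$. Let $\Gamma^{\rm lat}_g\subset PSL(2,\RR)$ be the group of those $\gamma$ for which some $(\gamma,\varrho)$ preserves $\Lem$, so that $\Gamma_g\subseteq\Gamma_g^{\rm lat}$. In sections \ref{s:Fricke}--\ref{s:AL} we compute $\Gamma_g^{\rm lat}$, using only \eqref{lattice} and the lattice data. In section \ref{s:real} we show that the two groups coincide.

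\subsection{Fricke S-duality}\label{s:Fricke}

Let the Frame shape be balanced. Since $K_0$ is $n$-modular, there is an isometry $R$ of $K\otimes\RR$ with $\sqrt n\,RK_0^*=K_0$. Taking duals gives $RK_0/\sqrt n=K_0^*$. Define $\varrho\in O(V)$ by
\be \varrho:\ (x,w,k,\tilde w,\tilde k)\mapsto\bigl(Rx,\ \sqrt{\hat N}\,\tilde w,\ \tilde k/\sqrt{\hat N},\ -w/\sqrt{\hat N},\ -\sqrt{\hat N}\,k\bigr)\ , \ee
and consider the transformation
\be F:\ (Q,P)\mapsto\bigl(-\varrho P/\sqrt{\hat N},\ \sqrt{\hat N}\,\varrho Q\bigr)\ ,\qquad S\to-\frac1{\hat NS}\ . \ee
In components it reads
\be j\leftrightarrow\omega,\quad\mu\leftrightarrow\nu,\quad w\leftrightarrow-\tilde W,\quad\kappa\leftrightarrow-\tilde M,\quad\xi\to-R\zeta/\sqrt n,\quad\zeta\to\sqrt n\,R\xi\ . \ee
It preserves \eqref{cong1} and the left hand side of \eqref{cong3}. We check the remaining conditions on the following generators of $\Lem$, in which the unlisted components vanish.
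\begin{enumerate}
\item[(a)] All vectors with $\xi=\zeta=0$ for which $j,\mu,\omega,\nu$ and $\kappa+w-\tilde W-\tilde M$ are multiples of $\lambda$.
\item[(b)] $\xi=z^*\in K_0^*$ and $\kappa=\lambda n(z^*)^2/2$.
\item[(c)] $\zeta=z\in K_0$ and $\tilde M=-\lambda z^2/2$.
\item[(d)] $j=\mu=\omega=\nu=1$, $\ \xi=\zeta=\chi/2$ and $\kappa=3n+\lambda\chi^2/8$.
\end{enumerate}
These do generate: one removes $j$ with (d), then $\xi$ and $\zeta$ with (b) and (c), and is left with a vector of type (a).

The map $F$ preserves the set (a) and exchanges (b) with (c). If $\chi=0$, the image of (d) clearly satisfies \eqref{cong1}--\eqref{cong3}. If $K_0$ is odd, put $\chi'=\sqrt n\,R\chi\in K_0$. For $z=\sqrt n\,Rz^*$, equation \eqref{char} and the oddness of $n$ give
\be \chi'\cdot z=n\,\chi\cdot z^*\equiv n(z^*)^2=z^2\mod2\ . \ee
Thus $\chi'$ is characteristic, and $\chi'^2\equiv\chi^2\bmod8$. The image of (d) has $j'=1$ and
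\be \zeta'=\frac{\chi'}2\ ,\qquad\xi'-\zeta'=-\frac{n+1}{2}\,\frac{R\chi}{\sqrt n}\in K_0^*\ , \ee
so \eqref{cong2} holds. The right hand side of \eqref{cong3} becomes
\be 3n+\frac{\lambda\chi'^2}{8}+\frac\lambda2\Bigl(\frac{n+1}2\Bigr)^2\chi^2\equiv3n+\frac{\lambda\chi^2}{8}\mod\lambda\ , \ee
because $\chi^2$ is even. So \eqref{cong3} holds as well.

We have shown that $F$ maps $\Lem$ into itself. Since it preserves the Dirac pairing and $\Lem$ is unimodular, it is an automorphism. Note the role of the exchange of (b) and (c) in the odd models. The momentum in (b) comes from order doubling, and the NS5-brane charge in (c) from the Freed-Witten shift. If either one were omitted, $F$ would not preserve the lattice.

\subsection{Fractional shifts and $\Gamma_0(N|\lambda)$}\label{s:shifts}

For every model and every $(Q,P)\in\Lem$ we have
\be\label{three} (P,0)\in\Lem\ ,\qquad(\lambda Q,0)\in\Lem\ ,\qquad(0,\hat NQ)\in\Lem\ . \ee
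The first follows from $\Lel^*\subseteq\Lel$, and the second from $\lambda\varphi(P)\in\Lel$. For $\lambda=1$ the third follows from $N\Lel\subseteq\Lel^*$. For $\lambda>1$ it follows from the first, because $F$ conjugates $(Q,P)\mapsto(Q+P,P)$ into $(Q,P)\mapsto(Q,P-\hat NQ)$.

Let $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_0(\hat N)$. Then $a\equiv d\bmod\lambda$, and \eqref{three} shows that
\be (aQ+bP,\,cQ+dP)=a(Q,P)+b(P,0)+c(0,Q)+(d-a)(0,P) \ee
lies in $\Lem$. Hence $\Gamma_0(\hat N)\subseteq\Gamma_g^{\rm lat}$. In addition, $U_\alpha$ with $j=1$ acts by $S\to S+1/\lambda$.

For $\lambda>1$, these two ingredients and $F$ generate a group containing $\Gamma_0(N|\lambda)$. To see this, pass to the variable $\tau=\lambda S$. The group $\Gamma_0(\hat N)$ becomes the subgroup of $SL(2,\ZZ)$ with $\lambda|b$ and $N|c$, which contains every matrix that is diagonal modulo $N$. The shift and its conjugate by $F$ give $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\n&1\end{smallmatrix}\right)$. Given an element of $\Gamma_0(n)$, we multiply it on the left by a power of the first matrix so that its upper left entry is prime to $N$. Modulo $N$ it is then the product of a power of the second matrix, a diagonal matrix and a power of the first. Therefore
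\be\label{lower} \Gamma_0(N|\lambda)\subseteq\Gamma_g^{\rm lat}\ . \ee

\subsection{An upper bound}

To two charges $Z=(Q,P)$ and $Z'=(Q',P')$ in $\Lem$ we attach the matrix
\be G(Z,Z')=\begin{pmatrix}Q\cdot Q'&Q\cdot P'\\P\cdot Q'&P\cdot P'\end{pmatrix}\ \in\ \begin{pmatrix}\frac1{\hat N}\ZZ&\frac1\lambda\ZZ\\[2pt]\frac1\lambda\ZZ&\ZZ\end{pmatrix}. \ee
The integrality follows by pairing the vectors \eqref{three} with $\Lem$. Under \eqref{act} the matrix transforms as $G\to\gamma G\gamma^t$, and $\varrho$ drops out. If $Z_1\in\Lel$ is the twisted heterotic charge $(0,1,-1/\hat N)$, then
\be G(Z_1,Z_*)=\begin{pmatrix}1/\hat N&0\\0&0\end{pmatrix},\qquad G(Z_0,Z_*)=\begin{pmatrix}0&0\\0&1\end{pmatrix}. \ee
Let $\gamma\in\Gamma_g^{\rm lat}$, and put $B'=\lambda B$ and $C'=C/\lambda$. Applying $\gamma$ to these two matrices, we find that
\be X=A^2,\quad Y=D^2,\quad X'=nB'^2,\quad Y'=C'^2/n,\quad AC'/n,\quad B'D \ee
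are all integers. From $AD-B'C'=1$ we get $AD+B'C'=XY-X'Y'$. So $AD$ is a rational number with integral square, and hence $AD$ and $B'C'$ are consecutive integers. In particular $XY$ and $X'Y'$ are coprime. We also have
\be\label{squares} XY'=n\,(AC'/n)^2\ ,\qquad X'Y=n\,(B'D)^2\ . \ee

Let $e$ be the exact divisor of $n$ built from the primes that divide $XY$. If a prime divides $XY$, it does not divide $X'Y'$. By \eqref{squares} its exponents in $X$ and $Y$ then exceed its exponent in $n$ by non-negative even numbers. If it does not divide $XY$, the same is true of its exponents in $X'$ and $Y'$. (We allow the exponent $\infty$ for a vanishing entry.) It follows that $X/e$, $Y/e$, $eX'/n$ and $eY'/n$ are squares of integers. This says precisely that $\gamma$ has the form \eqref{CN}. Together with \eqref{lower}, we obtain
\be\label{upper} \Gamma_g^{\rm lat}=\Gamma_0(N|\lambda)+H_g \ee
for some group $H_g$ of exact divisors of $n$.

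\subsection{Atkin-Lehner involutions}\label{s:AL}

It remains to find $H_g$. Let $J$ be an integral lattice with $\hat NJ^*\subseteq J$, let $e$ be an exact divisor of $\hat N$, and let $W_e$ be an Atkin-Lehner matrix of level $\hat N$. As in \cite{PV}, $W_e$ maps $J^*\oplus J$ to $(J^{[e]})^*\oplus J^{[e]}$, where
\be J^{[e]}=\sqrt e\,\bigl(J^*\cap\tfrac1eJ\bigr)\ . \ee
This can be checked one prime at a time. The integer matrix $\sqrt e\,W_e$ preserves $J^*\oplus J$ at primes not dividing $e$, and maps it to $J\oplus eJ^*$ at the others. If $\delta_e$ is the part of $|\det J|$ composed of primes dividing $e$, then
\be\label{det} |\det J^{[e]}|=e^{\rk J}\,\delta_e^{-2}\,|\det J|\ . \ee

Let $\lambda=1$. Then $\Lem=J^*\oplus J$ with $J=K\oplus\Gamma^{1,1}(N)\oplus\Gamma^{1,1}$, so $e\in H_g$ if and only if $J^{[e]}\cong J$. Since $\Gamma^{1,1}(N/e)\oplus\Gamma^{1,1}(e)\cong\Gamma^{1,1}(N)\oplus\Gamma^{1,1}$, a sufficient condition is $K^{[e]}\cong K$. By \eqref{det}, a necessary condition is
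\be\label{nec} \text{the part of $|\det K|$ composed of primes dividing $e$ equals } e^{\rk K/2}\ . \ee

For the 17 unbalanced shapes, table \ref{t:unbal} shows that \eqref{nec} has only two solutions with $e>1$. They are $e=3$ for $K=A_2(2)^{\oplus2}$ and $e=2$ for $K=D_4(3)$. Both satisfy $K^{[e]}\cong K$, because $A_2$ is $3$-modular and $D_4$ is $2$-modular.

For the balanced shapes, $n\in H_g$ by section \ref{s:Fricke}. This settles all cases in which $n$ is $1$ or a prime power. In the other five cases $n$ has two prime factors, and one more involution is needed. Four of them have $\lambda=1$, and by \cite{PV} we may take
\be
\begin{array}{c|cccc}
N&6&12&14&15\\\hline
K&\Gamma^{2,2}\oplus\Gamma^{2,2}(6)&A_2(2)^{\oplus2}&T\oplus T(2)&A_2\oplus A_2(5)\\
e&3&3&7&3
\end{array}
\ee
where $T$ is the $7$-modular lattice with Gram matrix $\left(\begin{smallmatrix}2&1\\1&4\end{smallmatrix}\right)$. In each case $K^{[e]}\cong K$.

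The last case is $2^14^16^112^1$, with $\lambda=2$, $\hat N=24$ and $K=A_2(2)\oplus A_2(4)$. Take $\gamma=W_3=\frac1{\sqrt3}\left(\begin{smallmatrix}3&1\\24&9\end{smallmatrix}\right)$. Let $\varrho$ act on $K\otimes\RR$ by an isometry taking $K^{[3]}$ to $K$, and on each of the doublets $(\tilde w,w)$ and $(-k,\tilde k)$ by $W_3$. Then $K^*\oplus K$ is preserved, and the eight integers become
\be\label{W3}
\begin{aligned}
\omega'&=3\omega+2w+2\tilde W+8j\ ,&\kappa'&=3\kappa-12\nu+12\mu-8\tilde M\ ,\\
w'&=12\omega+9w+8\tilde W+36j\ ,&\nu'&=-2\kappa+9\nu-8\mu+6\tilde M\ ,\\
\tilde W'&=12\omega+8w+9\tilde W+36j\ ,&\mu'&=2\kappa-8\nu+9\mu-6\tilde M\ ,\\
j'&=8\omega+6w+6\tilde W+27j\ ,\qquad&\tilde M'&=-8\kappa+36\nu-36\mu+27\tilde M\ .
\end{aligned}
\ee
This is the identity modulo $2$, so \eqref{cong1} and \eqref{cong3} are preserved and $3\in H_g$.

To summarise, $\Gamma_g^{\rm lat}$ equals the right hand side of \eqref{main} for all 42 models.

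\subsection{Realisation by string dualities}\label{s:real}

We now go through the generators of $\Gamma_g^{\rm lat}$. The shift $S\to S+1/\lambda$ is the large gauge transformation \eqref{U}. The following dualities were constructed in \cite{PV}: those acting by $\Gamma_0(\hat N)$ (see also \cite{PVZ}), the Fricke involution for every balanced shape, and the involutions $W_e$, $e\in H_g$, for $\lambda=1$. They are T-dualities of type IIA on $T^2$, followed by the identification of models with equal Frame shapes. Their construction does not involve the non-perturbative charges, so it is not affected by our changes to the lattice.

Only $W_3$ for $2^14^16^112^1$ is missing. The right column of \eqref{W3} is an automorphism of the lattice of type IIA windings $(M,\tilde M)$ and momenta $(k,\tilde k)$. Such an automorphism relabels the twisted sectors and eigenspaces of $\C$. It is a T-duality to a CHL model $(\C',g')$ with the same winding-momentum lattice, and hence the same $N$ and $\lambda$ \cite{PV2,PPV}. The theory $\C'$ consists of the sectors that occur with $\mu'=\tilde M'=0$. Solving these equations gives $\kappa\in3\ZZ$ and $\tilde M\in8\ZZ$, so $\C'$ is the orbifold of $\C$ by the subgroup $\langle g^4\rangle$ of order three. Since $g^4$ has shape $1^63^6$, this is a K3 model. There is only one Frame shape with $(N,\lambda)=(12,2)$, and therefore the T-dual is the original model.

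The identification of two models with equal Frame shapes is made in heterotic perturbation theory, which does not see a constant shift of the axion. Such a shift does no harm. Both $\gamma$ and its composition with the shift lie in $\Gamma_g^{\rm lat}$, so by \eqref{upper} the shift is a multiple of $1/\lambda$ and is itself a duality. We conclude that
\be \Gamma_g=\Gamma_g^{\rm lat}\ , \ee
which establishes \eqref{main}. As a consequence, \emph{every self-duality is a product of the transformations just listed and a duality that leaves $S$ fixed.}

As a check, consider the $R^2$-coupling computed in \cite{PV}. Up to a constant it is
\be f_{R^2}(S)=-\sum_\ell m(\ell)\log\bigl(\ell\,\im S\,|\eta(\ell S)|^4\bigr)\ . \ee
For $\lambda>1$ this is the same expression in the variable $\lambda S$, with exponents $m(\lambda\ell)$ for $\ell|n$. These exponents are invariant under all Atkin-Lehner permutations of the divisors of $n$. The coupling is therefore invariant under the whole of $\Gamma_0(N|\lambda)+$.

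\section{Strong coupling limits}\label{s:cusps}

The inequivalent infinite distance limits of $S$ are the cusps of $\Gamma_g$. The limits considered in \cite{PV} are the Atkin-Lehner images of $S=i\infty$. In this section we describe the others.

Let $\lambda=1$. Every cusp has a representative $a/c$ with $c|N$ and $\gcd(a,c)=1$. BPS masses are controlled by $(Q-SP)/\sqrt{\im S}$, so the type IIA strings that become light as $S\to a/c$ have
\be (k,\tilde k)=a\,(s_1,s_2)\ ,\qquad(M,\tilde M)=c\,(s_1,s_2)\ . \ee
The quantisation conditions $Nk,\tilde k,M,\tilde M\in\ZZ$ give $s_1\in\frac1c\ZZ$ and $s_2\in\ZZ$. These two numbers are the momenta on a T-dual torus that decompactifies. The internal state of such a string is twisted by $g^{cs_2}$, and its $g$-eigenvalue is $e^{\pm2\pi ias_1}$. Thus all sectors twisted by powers of $g^c$ occur, each projected onto its $g^c$-invariant part. The six dimensional limit is type IIA on
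\be \C'=\C/\langle g^c\rangle\ . \ee
This theory is graded by $(cs_1\bmod c,\ s_2\bmod N/c)$, and the grading is tied to the momenta on the dual torus. At finite volume the model is therefore
\be\label{noncyc} \frac{\C'\times T^2}{\ZZ_c\times\ZZ_{N/c}}\ , \ee
where the group acts on $T^2$ by translations, and on $\C'$ by the residual and the quantum symmetry. The group is cyclic only if $c$ is an exact divisor of $N$. By the index formula used in section \ref{s:models}, $\C'$ is a K3 model if $\sum_\ell m(\ell)\gcd(\ell,c)^2/\ell\neq0$, and a torus model otherwise.

Now consider the 25 self-dual models. The group $\Gamma_0(n)+$ has a single cusp when $n$ is squarefree, which is the case for 18 of them. In these models every infinite distance limit of $S$ is dual to the original weakly coupled string. For the other seven, $n\in\{4,8,9,12\}$ and there is exactly one more cusp:
\be
\begin{array}{c|ccc}
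g&\text{cusp }1/c&g^c&\C'\\\hline
1^42^24^4&1/2&1^82^8&\text{K3}\\
1^22^14^18^2&1/4&1^82^8&\text{K3}\\
1^82^{-8}4^8&1/2&1^{-8}2^{16}&T^4\\
1^42^{-2}4^{-2}8^4&1/4&1^{-8}2^{16}&T^4\\
1^33^{-2}9^3&1/3&1^{-3}3^9&T^4\\
1^22^{-2}3^24^26^{-2}12^2&1/6&1^{-8}2^{16}&T^4\\
2^44^{-4}8^4&1/4&1^{-8}2^{16}&T^4
\end{array}
\ee
The last line has $\lambda=2$. There the quantisation condition on $k$ is $16k\equiv\tilde M\bmod2$, and the solutions are again $s_1\in\frac14\ZZ$, $s_2\in\ZZ$, so the same argument gives $\C'=\C/\langle g^4\rangle$.

In the first two lines we can apply string-string duality to \eqref{noncyc}. The geometric $\ZZ_4$ and $\ZZ_8$ models thus have strong coupling limits described by weakly coupled heterotic orbifolds with the non-cyclic groups $\ZZ_2\times\ZZ_2$ and $\ZZ_4\times\ZZ_2$. The remaining five models, although self-dual under the Fricke involution, have a limit described by a type IIA torus orbifold.

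\section{Conclusions}\label{s:concl}

We have derived the lattice of electric-magnetic charges of every cyclic CHL model and determined its S-duality group. The statements about the lattice \eqref{lattice} and its automorphisms are exact arithmetic. Their interpretation in string theory rests on the assumptions of section \ref{s:general}. In all 42 cases string theory realises every transformation of $S$ that charge quantisation allows.

This settles the part of the completeness problem of \cite{PV2} that concerns the axio-dilaton. We have not computed the subgroup of dualities that fix $S$. It acts at arbitrarily weak coupling, so it is a question about the heterotic worldsheet theory.

It would be interesting to revisit the analysis of dyon decays in \cite{PVZ} with the present lattice, for $4^28^2$ and for the five odd models. Another natural problem is the extension to non-cyclic orbifolds and to anomalous string islands. Our derivation used an untwisted circle, which these models need not have. Section \ref{s:cusps} shows, however, that some non-cyclic models can be reached from cyclic ones by duality.

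\appendix

\section{Symmetries and lattices}\label{a:data}

Tables \ref{t:anom} and \ref{t:unbal} contain the data used in the text. We write $I_{r,s}$ for the odd unimodular lattice with a diagonal form of signature $(r,s)$. When a Frame shape allows several lattices $K$, they lead to the same CHL model \cite{PV}, and we choose one of them. All entries are taken from appendix C of \cite{PV}, which is based on \cite{HL}, with one exception.

For $2^36^3$ the lattice listed there is $A_2(2)^{\oplus2}\oplus A_2(-2)$. It has the determinant $12^3$ required by \cite{HL}, but the wrong parity. To see this, note that $g^3$ has shape $2^{12}$ and fixed lattice $I_{4,8}(2)$. The element $g$ acts on $I_{4,8}$ with order three, and $K_0$ is its fixed sublattice, so $3K_0^*\subseteq K_0$. If $\chi_1$ is a characteristic vector of $I_{4,8}$, then so is $\chi=\chi_1+g\chi_1+g^2\chi_1$, which lies in $K_0$. Hence $\chi$ is characteristic for $K_0$, and $\chi^2\equiv4-8\bmod8$. If $K_0$ were even, its odd determinant would force $\chi\in2K_0$, which is impossible because $I_{4,8}$ is odd.

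Thus $K_0$ is odd, with signature $(4,2)$, discriminant group $\ZZ_3^3$ and $t=4$. These invariants fix the genus by the oddity formula, and the genus contains a single class by Theorem 21 in chapter 15 of \cite{CS}. The lattice $I_{2,1}\oplus I_{2,1}(3)$ has these invariants, and it is clearly $3$-modular.

\begin{table}[ht]
\[
\begin{array}{cccccccc}
g&N&\lambda&n&K_0&t&n+\frac{\lambda t}8+2&\Gamma_g\text{ acting on }\lambda S\\[2pt]\hline
2^{12}&2&2&1&I_{4,8}&4&4&PSL(2,\ZZ)\\
4^6&4&4&1&I_{4,2}&2&4&PSL(2,\ZZ)\\
6^4&6&6&1&I_{4,0}&4&6&PSL(2,\ZZ)\\
2^36^3&6&2&3&I_{2,1}\oplus I_{2,1}(3)&4&6&\Gamma_0(3)+\\
2^210^2&10&2&5&I_{2,0}\oplus I_{2,0}(5)&4&8&\Gamma_0(5)+\\\hline
3^8&3&3&1&\Gamma^{4,4}&0&3&PSL(2,\ZZ)\\
2^44^4&4&2&2&D_4\oplus D_4(-1)&0&4&\Gamma_0(2)+\\
4^28^2&8&4&2&D_4&0&4&\Gamma_0(2)+\\
2^44^{-4}8^4&8&2&4&I_{4,0}(2)&0&6&\Gamma_0(4)+\\
2^14^16^112^1&12&2&6&A_2\oplus A_2(2)&0&8&\Gamma_0(6)+
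\end{array}
\]
\caption{The ten anomalous models, with the odd ones first. The fixed lattice is $K=K_0(\lambda)$.}\label{t:anom}
\end{table}

\begin{table}[ht]
\[
\begin{array}{ccc|ccc}
g&\rk K&|\det K|&g&\rk K&|\det K|\\\hline
1^{-8}2^{16}&8&2^8&1^{-1}2^{-1}3^36^3&4&\mathbf{2^2}\,3^4\\
1^{-3}3^9&6&3^5&1^{-2}2^34^18^2&4&2^9\\
1^{-4}2^64^4&6&2^{10}&1^22^15^{-2}10^3&4&2^4\,5\\
2^{-4}4^8&4&2^6&1^32^{-2}5^110^2&4&5^3\\
1^{-1}5^5&4&5^3&1^{-2}2^35^210^1&4&2^4\,5^3\\
1^42^13^{-4}6^5&6&2^6\,3&1^12^23^14^{-2}12^2&4&2^2\,3^3\\
1^52^{-4}3^16^4&6&3^5&1^23^{-2}4^16^212^1&4&2^6\,3\\
1^{-4}2^53^46^1&6&2^6\,3^5&1^{-2}2^23^24^112^1&4&2^6\,3^3\\
1^{-2}2^43^{-2}6^4&4&2^4\,\mathbf{3^2}&&&
\end{array}
\]
\caption{The 17 unbalanced Frame shapes, all of which have $\lambda=1$. The two factors in bold are the only ones satisfying \eqref{nec}.}\label{t:unbal}
\end{table}

\clearpage
\end{document}
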